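\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MC}{\mathcal{M}}

\title{A short proof of the singular bridge principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dimler's extension of Smale's singular bridge principle. Strictly stable minimal cones of any dimension $n\ge3$ and any codimension, joined by thin bridges, can be perturbed to an embedded, strictly stable minimal submanifold that approaches the cones at any prescribed rate. The perturbation is found by one contraction in a norm modeled on the energy. All dimensions are treated together, and the bridges need no correction when $n=3,4,5$.
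\end{abstract}

\maketitle

\section{Introduction}

The bridge principle goes back to L\'evy and Courant (see \cite{W1} for its history). It asserts that minimal submanifolds joined along their boundaries by a thin strip lie close to a single minimal submanifold. Smale proved it for smooth nondegenerate submanifolds in 1987 \cite{S1}. Two years later, building on Caffarelli, Hardt, and Simon \cite{CHS}, he joined strictly stable minimal hypercones without destroying their vertices \cite{S2}. He treated higher codimension in \cite{S3} using the Fredholm theory of conical operators, as described in \cite[Sec.~1]{DG}. White's bridge principles \cite{W1,W2} allow far more general singular sets under a minimizing hypothesis, but do not assert that the singularities survive.

Dimler \cite{D} extended \cite{S2} to every $n\ge3$ and every codimension, including the strict stability of the result and the graphical case. He thereby obtained minimal graphs over domains in $\R^4$ with any finite number of singular points. Dimler and Gaia \cite{DG} have since proved a special Lagrangian analogue.

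In this paper, we reprove Dimler's theorem (Theorem \ref{main}) and its application to graphs (Theorem \ref{graph}). The boundary of each bridge is kept fixed, as it is in \cite{S2,D}. Writing $\epsilon$ for the width of the bridges, the length of the proof in \cite{D} has three sources:
\begin{enumerate}
\item The nonlinear term is controlled through eight families of inequalities, two of them on a long chain of annuli. For $n=3,4,5$ the argument also needs bridges with unusually small mean curvature.
\item The boundary values that remove the slowly decaying modes at the vertices come from a second fixed point problem, which rests on De Giorgi--Nash--Moser estimates.
\item Strict stability is proved by constructing normal frames on the perturbed submanifold and estimating an eigensection in them.
\end{enumerate}

For (1), we work at a scale $\rho$ which equals $\epsilon$ on the bridges and grows with the distance from them, and we add up local $W^{2,2n}$ norms in $\ell^2$. The resulting norm scales like the energy, so Hardy's inequality and local elliptic estimates control it. The error of the approximate solution then has size $\epsilon^{(n+1)/2}$, while the quadratic term carries the constant $\epsilon^{-n/2}$. Their product is $\epsilon^{1/2}$ in every dimension, which is all that the contraction mapping theorem requires. For (2), we subtract the slow modes after cutting them off at a fixed distance $\delta$ from the bridges. This costs an error of relative size $\delta^{(n-2)/2}$, which the same contraction absorbs. For (3), we observe that area is uniformly convex on a $C^1$ neighborhood of the approximate solution. This gives strict stability and uniqueness together.

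The use of approximate solutions and of finitely many boundary parameters supported away from the bridges is due to Smale \cite{S1,S2}, and the removal of slow modes is due to \cite{CHS}. Our other tools are also familiar. Scale-weighted norms and approximate inverses are common in gluing problems \cite{MPP,P}. The cutoff exploits the zero capacity of a point, as in \cite{Lee}, and the Fourier transform along a cone is used as in \cite{LM}. The norm is a Wiener amalgam norm, and the convexity argument is the classical one for weak local minima. Our contribution is to combine these so that (1)--(3) disappear. No lemma from \cite{CHS,D,S1,S2,S3} is used.

\section{Preliminaries}

\subsection{Notation}
Let $M$ be an $n$-dimensional submanifold of $\R^{n+m+1}$, where $n\ge3$, and put
\[
\sigma:=\frac{n-2}{2}>0 .
\]
We write $A$ for the second fundamental form, $A_{ij}$ for its components in an orthonormal tangent frame $e_i$, and $H_0=A_{ii}$ for the mean curvature. Repeated frame indices are summed. The normal connection and normal Laplacian are $\nabla$ and $\Delta$, and $\tilde AV=\langle A_{ij},V\rangle A_{ij}$.

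A normal section $V$ is also an $\R^{n+m+1}$-valued function. As such it has a differential $DV$ and a covariant Hessian $D^2V$. From $D_iV=\nabla_iV-\langle A_{ij},V\rangle e_j$ we get
\begin{equation}\label{DV}
|DV|^2=|\nabla V|^2+\langle\tilde AV,V\rangle,\qquad (D^2_{ii}V)^\perp=\Delta V-\tilde AV .
\end{equation}
For a normal section $U$, we let $M_U$ be the image of $x\mapsto x+U(x)$.

\subsection{Stability}
The stability operator is $L=\Delta+\tilde A$. Its quadratic form on a subset $S\subset M$ is
\[
Q_S(V)=\int_S|\nabla V|^2-\langle\tilde AV,V\rangle=\int_S|DV|^2-2\langle\tilde AV,V\rangle .
\]

Let $\Sigma_i$, $i=1,\dots,N$, be closed embedded $(n-1)$-dimensional minimal submanifolds of the unit spheres about points $p_i$. Let $C_i$ be the cone over $\Sigma_i$, restricted to $0<r\le1$, where $r=|x-p_i|$. We assume that the closures of the cones are disjoint, and set $C=\bigcup C_i$ and $\Sigma=\bigcup\Sigma_i$. On $C$,
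\begin{equation}\label{polar}
L=\partial_r^2+\frac{n-1}{r}\,\partial_r+\frac1{r^2}L_\Sigma,\qquad L_\Sigma=\Delta_\Sigma+\tilde A_\Sigma .
\end{equation}
Fix an orthonormal basis $\eta_j$ of $L^2$ normal sections of $\Sigma$ with $-L_\Sigma\eta_j=\mu_j\eta_j$ and $\mu_1\le\mu_2\le\dots\to\infty$. We assume throughout that the cones are \emph{strictly stable}, meaning that
\[
d_0:=\sigma^2+\mu_1>0 .
\]
Then the numbers $b_j:=(\sigma^2+\mu_j)^{1/2}$ are positive, and $L(r^{b_j-\sigma}\eta_j)=0$.

\subsection{Approximate Solutions}

\begin{defn}\label{approx}
Let $c_0\ge1$ and $0<\epsilon<1$. An \emph{approximate solution} is a smooth embedded submanifold with boundary $M=M^\epsilon=C\cup\Gamma$, where $\Gamma$ is a union of at most $c_0$ disjoint compact \emph{bridges}, with the following properties.
\begin{itemize}
\item[(B1)] Each bridge is the image of a region $S\subset B^{n-1}_{c_0\epsilon}\times[0,\ell]$, $\epsilon\le\ell\le c_0$, under an embedding $\psi$ with $c_0^{-1}|v|\le|D\psi\,v|\le c_0|v|$. It meets $C$ exactly in its two \emph{ends}, the images of $S\cap\{x^n=0\}$ and $S\cap\{x^n=\ell\}$. Each end lies in one link and has diameter at most $c_0\epsilon$. Outside the ends, $\psi(\partial S)$ and $\Sigma$ belong to $\partial M$.
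\item[(B2)] $|A|+|\nabla A|\le c_0$ on $\Gamma$.
\item[(B3)] The second fundamental form of $\partial M$ is at most $c_0/\epsilon$, and $\partial M$ has a geodesic collar of width $\epsilon/c_0$ in $M$.
\item[(B4)] $\dist(x,y)\le c_0|x-y|$, where $\dist$ is the intrinsic distance in $\overline M=M\cup\{p_1,\dots,p_N\}$.
\end{itemize}
We choose a point $q_l$ in each end, and let $h=r$ on $C$ and $h=1$ on $\Gamma$.
\end{defn}

This is the setting of \cite[Secs.~2.3 and 8.1]{D} with its uniformity in $\epsilon$ written out. The collar and (B4) say quantitatively that the bridges have width comparable to $\epsilon$ and that $M^\epsilon$ is embedded. The bridges constructed there are tubes cut from a fixed embedded strip and rounded at scale $\epsilon$, so they satisfy (B1)--(B4) once the last coordinate of the strip is chosen constant on the links. We do not assume the additional $L^p$ bounds on $H_0$ that \cite{D} imposes for $n=3,4,5$.

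\begin{exa}\label{tube}
Let $\psi(x',t)$ be a fixed embedding of a neighborhood of $\{0\}\times[0,1]$ in $\R^{n-1}\times\R$, with $\psi^{-1}(\overline C)=\{t\le0\}\cup\{t\ge1\}$. Fix a nonincreasing function $f:[0,\infty)\to[1,2]$, equal to $1$ on $[1,\infty)$, whose graph continues the ray $\{0\}\times[2,\infty)$ as a smooth curve. Put
\[
S=\big\{(x',t):0\le t\le1,\ |x'|\le\epsilon f(t/\epsilon)f((1-t)/\epsilon)\big\}.
\]
In these fixed coordinates, $C\cup\psi(S)$ is the $\epsilon$-dilate of a fixed smooth domain near each end, and a round cylinder in between. Hence (B1)--(B4) hold with $c_0$ independent of $\epsilon$. The same is true for finitely many disjoint strips.
\end{exa}

\subsection{Main Results}
Fix rates $\nu_1,\dots,\nu_N\ge2$ and let $\nu=\max\nu_i$. A constant is \emph{universal} if it depends only on $n$, $m$, the links, $c_0$, and $\nu$. The letter $c$ denotes positive universal constants, and $\epsilon$ is always below a universal threshold. As in \cite{D}, $C_c^\infty(M)$ consists of the smooth normal sections that vanish near the vertices. Those that also vanish on the boundary will be called \emph{test sections}.

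\begin{thm}[{cf.\ \cite[Theorem 2.4]{D}}]\label{main}
There are universal constants $\epsilon_0,\delta,\kappa,c>0$ with the following property. For every approximate solution $M=M^\epsilon$ with $\epsilon<\epsilon_0$, there are $\Psi\in C_c^\infty(M)$ and a smooth normal section $U$ such that
\begin{equation}\label{problem}
M_U\text{ is minimal},\qquad U=\Psi\text{ on }\partial M,
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] $|U|\le c\epsilon^{3/2}h^{\nu}$ and $|DU|\le c\epsilon^{1/2}h^{\nu-1}$. In particular, $|U(x)|\le c|x-p_i|^{\nu_i}$ on $C_i$. For every $k$, also $|D^kU|\le c(k)r^{\nu-k}$ where $r\le\frac12$.
\item[(b)] $\Psi$ vanishes within distance $\delta/2$ of $\Gamma$, and $\|\Psi\|_{C^3}\le c\epsilon^{(n+1)/2}$. It lies in a finite-dimensional space determined by the cones, $\nu$, $\delta$, and the $q_l$.
\item[(c)] $U$ is the only smooth solution of \eqref{problem} with $|DU|\le\kappa$.
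\item[(d)] $M_U$ is strictly stable: $Q_{M_U}(W)\ge c^{-1}\int_{M_U}h^{-2}|W|^2$ for all test sections $W$ of $M_U$, where $h$ is carried over from $M$.
\item[(e)] $\overline{M_U}$ is embedded and is smooth up to its boundary away from the $p_i$. Its tangent cone at $p_i$ is the cone over $\Sigma_i$, so every singular vertex remains singular.
\item[(f)] If $\overline M$ is the graph of a $\Lambda$-Lipschitz map on a subset of $\R^n$, and $\epsilon_0$ is also small depending on $\Lambda$, then $\overline{M_U}$ is a Lipschitz graph.
\end{itemize}
\end{thm}

In \cite{D}, problem \eqref{problem} is written as a fixed point equation on a set of sections whose weighted $C^1$ norms tend to zero with $\epsilon$. For small $\epsilon$ that set lies inside the uniqueness class in (c). By (a), $U$ belongs to the weighted H\"older space $C^{2,\gamma}_\nu$ used there for every $\gamma\in(0,1)$. The graphical approximate solutions of \cite[Sec.~6]{D} are cut from one Lipschitz graph, so $\Lambda$ in (f) is independent of $\epsilon$ for them.

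\begin{thm}[{cf.\ \cite[Theorem 2.5]{D}}]\label{graph}
For every $N\ge1$, some smooth compact connected domain $\Omega\subset\R^4$ carries a Lipschitz map $u:\Omega\to\R^3$ with exactly $N$ singular points whose graph is stationary and strictly stable.
\end{thm}

\section{Estimates for the Stability Operator}

\subsection{Function Spaces and Local Estimates}
Define the scale function
\[
\rho:=\min\{h,\ \epsilon+\dist(\cdot,\Gamma)\}.
\]
Both $h$ and $\rho$ are $1$-Lipschitz on $M$. We have $\rho=\epsilon$ on $\Gamma$, and
\begin{equation}\label{rho}
\epsilon h\le\rho\le h\le1,\qquad \rho|A|+\rho^2|\nabla A|\le c .
\end{equation}

The geometry of $M$ is bounded at scale $\rho$. Indeed, if $\dist(x,\Gamma)\le\epsilon$, then $\epsilon\le\rho(x)\le2\epsilon$ and (B2), (B3) apply. Otherwise the intrinsic ball of radius $\rho(x)/2$ about $x$ misses $\Gamma$, and lies in one of the fixed cones where $r\ge r(x)/2$. In either case, after dilation by $1/\rho(x)$, a neighborhood of $x$ of universal size is a graph over $T_xM$ with bounded $C^3$ norm. Its domain is a ball, possibly cut by a hypersurface that is bounded in $C^2$.

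Flatten these hypersurfaces, and choose a maximal set of centers separated by a small multiple of $\rho$, first on $\partial M$ and then in the part not yet covered. This gives countably many coordinate patches $O_a'$ with centers $x_a$. Each is parameterized by the unit ball, or by the unit half-ball with flat side in $\partial M$. Let the \emph{cell} $O_a\subset O_a'$ correspond to radius $\frac12$, and put $\rho_a=\rho(x_a)$. Then:
\begin{itemize}
\item[(C1)] The cells cover $M$. Each patch $O_a'$ meets at most $c$ others and has intrinsic diameter at most $\rho_a/10$.
\item[(C2)] In the coordinates on $O_a'$, the metric $\rho_a^{-2}g$, its inverse, and its first derivatives are bounded by $c$. There is an orthonormal normal frame $n_\alpha$ on $O_a'$ with $\rho_a|Dn_\alpha|+\rho_a^2|D^2n_\alpha|\le c$.
\end{itemize}
In particular, $\rho$ and $h$ vary by at most a factor of $2$ on each patch, and $\vol O_a$ is comparable to $\rho_a^n$.

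For a function or section $f$, set
\[
\|f\|_*^2:=\sum_a\rho_a^{\,n-1}\|f\|^2_{L^{2n}(O_a)} .
\]
H\"older's inequality gives $\|f\|_{L^2(M)}\le c\|f\|_*$. Fix a number $s\ge\nu+\sigma$ different from all the $b_j$, and define
\begin{gather*}
[U]:=\rho^{-1}|U|+|DU|+\rho|D^2U|,\\
\|U\|_\X:=\|h^{-s}[U]\|_*,\qquad \|F\|_\Y:=\|h^{-s}\rho F\|_* .
\end{gather*}
Let $\X\subset W^{2,2n}_{\rm loc}$ and $\Y\subset L^{2n}_{\rm loc}$ be the Banach spaces of normal sections for which these norms are finite.

\begin{lem}\label{local}
\leavevmode
\begin{itemize}
\item[(a)] If $U\in\X$, then $|U|\le c\epsilon^{-\sigma}h^{\nu}\|U\|_\X$ and $|DU|\le c\epsilon^{-n/2}h^{\nu-1}\|U\|_\X$.
\item[(b)] If $t\ge\epsilon$ and $F$ is supported where $h\ge\frac12$ and $\dist(\cdot,\Gamma)\le t$, then
\[
\|F\|_\Y\le ct\,(t^n+\epsilon^{n-1})^{1/2}\sup|F| .
\]
\item[(c)] If $V\in H^1(O_a')$ vanishes on $\partial M$ and $LV=F\in L^{2n}(O_a')$ weakly, then
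\[
\rho_a^{\,n-1}\|[V]\|^2_{L^{2n}(O_a)}\le c\rho_a^{\,n-1}\|\rho F\|^2_{L^{2n}(O_a')}+c\|\rho^{-1}V\|^2_{L^2(O_a')} .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) On $O_a$, the rescaled Sobolev embedding $W^{2,2n}\subset C^{1,1/2}$ gives
\[
\rho^{-1}|U|+|DU|\le c\rho_a^{-1/2}\|[U]\|_{L^{2n}(O_a)}\le ch^s\rho^{-n/2}\|U\|_\X .
\]
Now use $\rho\ge\epsilon h$ and $s\ge\nu+\sigma$.

(b) A cell meeting the support of $F$ has $\rho_a\le3t$ and lies within distance $2t$ of $\Gamma$. Summing over these cells,
\[
\|F\|_\Y^2\le ct^2\sup|F|^2\sum\rho_a^n\le ct^2\sup|F|^2\,\vol\{\dist(\cdot,\Gamma)\le2t\}.
\]
The last set consists of $\Gamma$, which has volume at most $c\epsilon^{n-1}$, and of points of $C$ within $ct$ of some $q_l$.

(c) By scaling we may take $\rho_a=1$. Write $V=v^\alpha n_\alpha$. By (C2) and \eqref{rho},
\[
g^{ij}\partial_{ij}v^\alpha=F^\alpha+O(|v|+|\partial v|),
\]
so the components are coupled only through lower order terms with bounded coefficients. Caccioppoli's inequality bounds $v$ in $H^1$ on a slightly smaller patch by $c(\|F\|_{L^2}+\|v\|_{L^2})$.

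For a scalar function $u$ vanishing on the flat side and $2\le q<\infty$, the $W^{2,q}$ norm of $u$ on a smaller patch is at most $c(\|g^{ij}\partial_{ij}u\|_{L^q}+\|u\|_{L^q})$; see \cite[Theorems 8.8, 8.12, 9.11, 9.13, and Lemma 9.16]{GT}. Apply this to each $v^\alpha$ with $q=2$. The Sobolev inequality lets us repeat the step with $1/q$ lowered by $1/(2n)$. After $n-1$ repetitions, $q=2n$.
\end{proof}

\subsection{The Dirichlet Problem}
Let $\W$ be the completion of the test sections in the norm
\[
\|V\|_\W^2:=\int_M|DV|^2+\rho^{-2}|V|^2 .
\]

\begin{lem}\label{coercive}
For all $V\in\W$ we have $Q_M(V)\ge c^{-1}\|V\|_\W^2$.
\end{lem}

\begin{proof}
It suffices to consider a test section $V$. Integration by parts in $r$ gives
\[
0\le\int_C\Big|\partial_rV+\frac\sigma rV\Big|^2=\int_C|\partial_rV|^2-\sigma^2\int_Cr^{-2}|V|^2+\sigma\int_\Sigma|V|^2 .
\]
Since $Q_C(V)\ge\int_C|\partial_rV|^2+\mu_1r^{-2}|V|^2$, it follows that
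\[
P:=Q_C(V)+\sigma\int_\Sigma|V|^2\ge d_0\int_Cr^{-2}|V|^2 .
\]
Because $|A|\le c/r$, we also get $\int_C|DV|^2\le Q_C(V)+c\int_Cr^{-2}|V|^2\le cP$.

By (B1), $\rho^{-1}\le r^{-1}+c_0\sum_{q_l\in\Sigma_i}|x-q_l|^{-1}$ on $C_i$. Hardy's inequality in $\R^n$ reads $\sigma^2\int|x|^{-2}|u|^2\le\int|Du|^2$. Applying it after cutting off and reflecting evenly in a boundary chart of $C_i$ at $q_l$, we find
\[
\int_{C_i}|x-q_l|^{-2}|V|^2\le c\int_{C_i}|DV|^2+|V|^2 .
\]
Therefore
\begin{equation}\label{oncone}
Q_C(V)+\sigma\int_\Sigma|V|^2\ge c^{-1}\int_C|DV|^2+\rho^{-2}|V|^2 .
\end{equation}

On a bridge, extend $v=V\circ\psi$ by zero to $\R^{n-1}\times[0,\ell]$. It is supported in $|x^1|\le c_0\epsilon$, so $\int|v|^2\le c\epsilon^2\int|Dv|^2$. Since $\ell\ge\epsilon$, the fundamental theorem of calculus in $x^n$ gives
\[
\int_{\{x^n=0\}\cup\{x^n=\ell\}}|v|^2\le c\int\epsilon^{-1}|v|^2+\epsilon|Dv|^2\le c\epsilon\int|Dv|^2 .
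\]
Now $V$ vanishes on $\Sigma$ outside the ends, and $|A|\le c_0$ and $\rho=\epsilon$ on $\Gamma$. Hence
\[
Q_\Gamma(V)-\sigma\int_\Sigma|V|^2\ge(1-c\epsilon)\int_\Gamma|DV|^2\ge c^{-1}\int_\Gamma|DV|^2+\rho^{-2}|V|^2 .
\]
Adding this to \eqref{oncone} proves the lemma.
\end{proof}

By the Lax--Milgram theorem, for each $F\in\Y$ there is a unique weak solution $V\in\W$ of $LV=F$, and
\begin{equation}\label{energy}
\|V\|_\W\le c\|\rho F\|_{L^2(M)}\le c\|F\|_\Y .
\end{equation}

\subsection{Asymptotics at the Vertices}
The solution $V$ need not decay at the vertices, but only finitely many modes are responsible. Let $C'=C\cap\{r<\frac34\}$, and note that $r/3\le\rho\le r$ on $C'$.

\begin{lem}\label{modes}
Let $F$ and $V$ be as in \eqref{energy}. There is a Jacobi field
\[
Z=\sum_{b_j<s}z_j\,r^{b_j-\sigma}\eta_j
\]
on $C$, depending linearly on $F$, such that
\[
|z|+\|h^{-s}\rho^{-1}(V-Z)\|_{L^2(C')}\le c\|F\|_\Y .
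\]
\end{lem}

\begin{proof}
Write $r=\frac34e^{-t}$ with $t>0$, and expand
\[
r^\sigma V=\sum v_j(t)\eta_j,\qquad r^{\sigma+2}F=\sum f_j(t)\eta_j .
\]
By \eqref{polar}, $v_j''-b_j^2v_j=f_j$. With all unmarked norms taken in $L^2(0,\infty)$, \eqref{energy} gives
\[
\sum_j\big(\|v_j\|^2+\|e^{st}f_j\|^2\big)=\int_{C'}r^{-2}|V|^2+r^{2-2s}|F|^2\le c\|F\|_\Y^2 .
\]

Extend $f_j$ by zero to $\R$. The operator $(\partial_t-s)^2-b_j^2$ has symbol of modulus
\[
|i\tau-s-b_j|\,|i\tau-s+b_j|\ge|s^2-b_j^2|\ge c^{-1},
\]
uniformly in $\tau\in\R$ and $j$. Inverting it on $e^{st}f_j$ by the Fourier transform, we obtain $y_j$ with $y_j''-b_j^2y_j=f_j$ and $\|e^{st}y_j\|\le c\|e^{st}f_j\|$.

The difference $v_j-y_j$ solves the homogeneous equation and lies in $L^2(0,\infty)$. Thus $v_j=y_j+a_je^{-b_jt}$ for some constant $a_j$, and
\[
\sum_j\frac{a_j^2}{2b_j}=\sum_j\|v_j-y_j\|^2\le c\|F\|_\Y^2 .
\]
Let $Z=r^{-\sigma}\sum_{b_j<s}a_je^{-b_jt}\eta_j$. The last inequality bounds its coefficients, and
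\[
\int_{C'}r^{-2-2s}|V-Z|^2\le2\sum_j\|e^{st}y_j\|^2+\sum_{b_j>s}\frac{a_j^2}{b_j-s}\le c\|F\|_\Y^2,
\]
because $b_j/(b_j-s)$ is bounded over those $j$ with $b_j>s$.
\end{proof}

\section{The Fixed Point Problem}

\subsection{The Boundary Data}
Fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $\delta\le\frac18$ and $2c_0\epsilon\le\delta^2$, define
\[
\chi:=\prod_{q_l\in\Sigma_i}\zeta\big(|x-q_l|/\delta\big)\ \text{ on }C_i,\qquad\chi:=0\ \text{ on }\Gamma .
\]
Then $\chi$ is smooth on $M$, equals $1$ on $C'$, and vanishes within distance $\delta/2$ of $\Gamma$. For $F\in\Y$, with $V$ and $Z$ as in Lemma \ref{modes}, we put
\[
GF:=V-\chi Z .
\]

\begin{prop}\label{inverse}
For a suitable universal $\delta$, the linear map $G$ sends $\Y$ to $\X$, and
\[
\|F-LGF\|_\Y\le\tfrac12\|F\|_\Y,\qquad\|GF\|_\X\le c\|F\|_\Y .
\]
\end{prop}

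\begin{proof}
We have $F-LGF=L(\chi Z)$. Since $LZ=0$, this section is supported where $\chi$ is not locally constant. There $h\ge\frac34$, $\dist(\cdot,\Gamma)\le c\delta$, and $|L(\chi Z)|\le c\delta^{-2}|z|$. As $\epsilon^{n-1}\le\delta^n$, Lemmas \ref{local}(b) and \ref{modes} give
\[
\|F-LGF\|_\Y\le c\,\delta\cdot\delta^{n/2}\cdot\delta^{-2}|z|\le c\delta^{\sigma}\|F\|_\Y,
\]
with $c$ independent of $\delta$. We now fix $\delta$ so that $c\delta^\sigma\le\frac12$.

For the second estimate, apply Lemma \ref{local}(c) to $GF=V-Z$ on the patches contained in $C'$. Apply it to $V$ on the remaining patches, where $h\ge\frac12$. Multiply by $h(x_a)^{-2s}$ and sum over $a$. By (C1), Lemma \ref{modes}, and \eqref{energy}, the right-hand sides add up to at most $c\|F\|_\Y^2$. On the patches of the second kind we must still account for $\chi Z$. There $\rho\ge\delta/2$ on the support of $\chi$, so $[\chi Z]\le c|z|$, and the contribution is at most $c|z|^2\vol M\le c\|F\|_\Y^2$.
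\end{proof}

\subsection{The Contraction}
Suppose $|DU|\le\frac12$. The vectors $e_i+D_iU$ span the tangent plane $T_U$ of $M_U$, which is complementary to $N_xM$. The induced metric is
\begin{equation}\label{metric}
g_{ij}(U)=\langle e_i+D_iU,e_j+D_jU\rangle=\delta_{ij}-2\langle A_{ij},U\rangle+\langle D_iU,D_jU\rangle .
\end{equation}
The mean curvature of $M_U$ is the component of $g^{ij}(U)(A_{ij}+D^2_{ij}U)$ orthogonal to $T_U$. Let $\Pi_U$ be the projection onto $N_xM$ with kernel $T_U$. Then $M_U$ is minimal if and only if
\[
\MC(U):=g^{ij}(U)\big(A_{ij}+\Pi_UD^2_{ij}U\big)=0 .
\]
By \eqref{DV}, $LU=\Pi_0D^2_{ii}U+2\langle A_{ij},U\rangle A_{ij}$. Hence $\MC(U)=H_0+LU+E(U)$, where
\[
E(U)=\big(g^{ij}(U)-\delta_{ij}-2\langle A_{ij},U\rangle\big)A_{ij}+\big(g^{ij}(U)\Pi_U-\delta_{ij}\Pi_0\big)D^2_{ij}U .
\]
Recall that $\langle A_{ij},U\rangle=-\langle D_iU,e_j\rangle$. In an orthonormal basis adapted to $T_xM$, both coefficients in $E(U)$ are therefore fixed smooth functions of $DU$ alone. The first vanishes to second order at $DU=0$, by \eqref{metric}, and the second vanishes at $DU=0$. Since $\rho|A|\le c$, any two such sections satisfy
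\[
\rho|E(U)-E(U')|\le c\big(|DU|+|DU'|\big)[U-U']+c\,|D(U-U')|\,[U] .
\]
Bounding the first derivative factors by Lemma \ref{local}(a), we obtain
\begin{equation}\label{quadratic}
\|E(U)-E(U')\|_\Y\le c\epsilon^{-n/2}\big(\|U\|_\X+\|U'\|_\X\big)\|U-U'\|_\X .
\end{equation}
On the other hand, $H_0$ is bounded and supported in $\Gamma$. Lemma \ref{local}(b) with $t=\epsilon$ gives a universal $c_1$ with
\begin{equation}\label{error}
\|H_0\|_\Y\le c_1\epsilon^{(n+1)/2}.
\end{equation}

Let $R=4c_1\epsilon^{(n+1)/2}$. On the ball $\{\|F\|_\Y\le R\}$ define
\[
T(F):=F-\MC(GF)=-H_0+(F-LGF)-E(GF).
\]
This makes sense because $|D(GF)|\le c\epsilon^{-n/2}R\le\frac12$. By Proposition \ref{inverse} and \eqref{quadratic}, the Lipschitz constant of $T$ is at most
\[
\tfrac12+c\epsilon^{-n/2}R\le\tfrac12+c\epsilon^{1/2}\le\tfrac34 .
\]
By \eqref{error}, $\|T(0)\|_\Y\le R/4$. So $T$ is a contraction of the ball into itself, and has a fixed point $F$. The section $U=GF$ satisfies
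\begin{equation}\label{solution}
\MC(U)=0,\qquad\|U\|_\X\le c\epsilon^{(n+1)/2}.
\end{equation}
Since $V=0$ and $h=1$ on $\partial M$, the boundary values of $U$ are those of
\[
\Psi:=-\zeta(2h)\chi Z\in C_c^\infty(M).
\]
Part (b) of Theorem \ref{main} follows from Lemma \ref{modes}. The first two estimates in part (a) follow from \eqref{solution} and Lemma \ref{local}(a).

\subsection{Regularity and Embeddedness}
Write $U=u^\alpha n_\alpha$ in smooth local coordinates and a smooth normal frame. Because $\Pi_Un_\alpha=n_\alpha$, the equation $\MC(U)=0$ takes the form
\[
a^{ij}(x,u,\partial u)\,\partial_{ij}u^\alpha=B^\alpha(x,u,\partial u),
\]
with $a^{ij}$ positive definite and $a^{ij}$, $B^\alpha$ smooth. We know that $u\in W^{2,2n}\subset C^{1,1/2}$. If $u\in C^{k,1/2}$, then each $u^\alpha$ solves a scalar linear equation with $C^{k-1,1/2}$ coefficients and right-hand side, and has smooth boundary values. Hence $u\in C^{k+1,1/2}$ \cite[Theorem 9.19]{GT}. By induction, $U$ is smooth up to $\partial M$.

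For $\lambda\le\frac12$, consider $\lambda^{-1}U(p_i+\lambda\,\cdot)$ on the fixed annulus $\frac12<r<\frac32$ of the cone. By \eqref{solution}, its $W^{2,2n}$ norm is at most $c\lambda^{s-n/2}\le c\lambda^{\nu-1}$. It solves the equation above with $B^\alpha(x,0,0)=0$, since the cone is minimal. The same induction with interior Schauder estimates bounds its $k$-th derivatives on $r=1$ by $c(k)\lambda^{\nu-1}$. This completes (a).

Set $U(p_i)=0$. Integrating $DU$ along paths and using (B4), we find
\begin{equation}\label{lip}
|U(x)-U(y)|\le c\epsilon^{1/2}|x-y|\qquad\text{for all }x,y\in\overline M .
\end{equation}
Thus $x\mapsto x+U(x)$ is a bi-Lipschitz embedding of $\overline M$. By (a) and $\nu\ge2$, the dilations of $M_U$ about $p_i$ converge smoothly away from the vertex to the cone over $\Sigma_i$. This proves (e).

\section{Stability and Uniqueness}

The area of $M_U$ is $\int_MJ(DU)$, where
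\[
J(\xi)=\det\big(\langle e_i+\xi_i,e_j+\xi_j\rangle\big)^{1/2}.
\]
In an adapted orthonormal basis, $J$ is a fixed smooth function on $\{|\xi|\le\frac12\}$.

\begin{lem}\label{convex}
There is a universal $\kappa\in(0,\frac12)$ such that, for every normal section $U_0$ with $|DU_0|\le\kappa$ and every $V\in\W$,
\[
\int_MJ''(DU_0)(DV,DV)\ge c^{-1}\|V\|_\W^2 .
\]
\end{lem}

\begin{proof}
Expanding the determinant of \eqref{metric} for the section $tV$ to second order in $t$ gives
\[
J''(0)(DV,DV)=|DV|^2-2\langle\tilde AV,V\rangle+\langle H_0,V\rangle^2 .
\]
Since $|J''(DU_0)-J''(0)|\le c\kappa$, the integral is at least $Q_M(V)-c\kappa\int_M|DV|^2$. Apply Lemma \ref{coercive} and take $\kappa$ small.
\end{proof}

Decrease $\epsilon_0$ so that the solution $U$ satisfies $|DU|\le\kappa$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $U'$ be another solution with $|DU'|\le\kappa$, and let $V=U'-U$. Then $V$ vanishes on $\partial M$, and $V$ and $DV$ are bounded. As $n\ge3$, the function $r^{-2}$ is integrable on $C$. Cutting off near the vertices therefore shows that $V\in\W$.

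The first variation of area vanishes at $U$ and at $U'$ on test sections, and hence on $\W$. Consequently
\[
0=\int_M\big(J'(DU')-J'(DU)\big)(DV)=\int_0^1\!\!\int_MJ''(DU+tDV)(DV,DV)\,dt .
\]
By Lemma \ref{convex}, $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $W$ be a test section of $M_U$ and put $V=\Pi_UW$. This is a test section of $M$, and $V-W$ is tangent to $M_U$. In particular $|V|\ge|W|$.

The variation $t\mapsto M_{U+tV}$ has normal velocity $W$, and it fixes the boundary and a neighborhood of the vertices. At a minimal submanifold, the second derivative of area along such a variation is the form $Q$ evaluated on the normal velocity \cite[Sec.~3.2]{Si}. Therefore
\[
Q_{M_U}(W)=\int_MJ''(DU)(DV,DV)\ge c^{-1}\int_M\rho^{-2}|V|^2\ge c^{-1}\int_{M_U}h^{-2}|W|^2,
\]
where the last step uses $\rho\le h$ and $J(DU)\le c$.
\end{proof}

\section{The Graphical Case}

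\begin{proof}[Proof of Theorem \ref{main}(f)]
Let $\pi$ be the orthogonal projection onto $\R^n$, and let $\Phi(x)=x+U(x)$. On $\overline M$ we have $|x-y|\le(1+\Lambda)|\pi x-\pi y|$. By \eqref{lip}, for $\epsilon$ small depending on $\Lambda$,
\begin{equation}\label{proj}
|\pi\Phi(x)-\pi\Phi(y)|\ge\frac{|x-y|}{2(1+\Lambda)}\ge\frac{|\Phi(x)-\Phi(y)|}{4(1+\Lambda)} .
\end{equation}
Hence $\Phi(\overline M)$ is a Lipschitz graph.
\end{proof}

This completes the proof of Theorem \ref{main}. For the application we need two known facts about the graph of
\[
u_0(x)=\tfrac{\sqrt5}{2}\,|x|\,\eta(x/|x|),\qquad x\in\R^4,
\]
where $\eta:\mathbb S^3\to\mathbb S^2$ is the Hopf map. It is a minimal cone in $\R^7$ with an isolated singularity \cite{LO}, and it is strictly stable \cite{DL} (see also \cite[Sec.~1]{D2}). Its part in the unit ball lies over $|x|\le\frac23$.

\begin{proof}[Proof of Theorem \ref{graph}]
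For $N=1$, take $u_0$ on $|x|\le\frac23$. For $N\ge2$, let $y_i=(0,0,0,2i)$. Choose a Lipschitz map $w:\R^4\to\R^3$ that is smooth away from the $y_i$ and equals $u_0(\cdot-y_i)$ on $B_{3/4}(y_i)$. Let $C_i$ be its graph over $0<|x-y_i|\le\frac23$.

Between two consecutive balls, use coordinates $(x',t)$ near the $x^4$-axis. Here $x'=(x^1,x^2,x^3)$, and $t$ is affine on each line $x'=\text{const}$, with values $0$ and $1$ on the two facing spheres. In these coordinates the graph map of $w$ is a strip as in Example \ref{tube}. We obtain approximate solutions, with $c_0$ independent of $\epsilon$, whose closures are the graphs of $w$ over smooth compact connected domains $\Omega_\epsilon$.

Apply Theorem \ref{main}. By \eqref{proj}, the map $x\mapsto\pi\Phi(x,w(x))$ is bi-Lipschitz on $\Omega_\epsilon$, and it is smooth away from the $y_i$. By the inverse function theorem and invariance of domain, its image $\Omega$ is a smooth compact connected domain. Thus $\overline{M_U}$ is the graph of a Lipschitz map $u:\Omega\to\R^3$. It is strictly stable by (d), and has exactly $N$ singular points by (e). It is stationary across them, because cutting off a variation in a ball of radius $t$ about $p_i$ changes the first variation by $O(t^3)$.
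\end{proof}

\section{Remarks}

Condition (B4) enters only through \eqref{lip}, that is, in the statements about embeddedness and graphs. Apart from $\Gamma$ being thin and of bounded geometry, the contraction needs only that $\epsilon^{-n/2}\|H_0\|_\Y$ be small. Bounded mean curvature gives this with a factor $\epsilon^{1/2}$ to spare, which is why low dimensions require no special bridges.

We have not tried to optimize the powers of $\epsilon$ in Theorem \ref{main}(a) and (b). The statement in \cite{D} prescribes none, although some of the intermediate estimates in its proof have larger exponents.

\end{document}
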